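\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ol}{\overline}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\Frob}{\mathsf{Frob}}
\newcommand{\Fpbar}{\overline{\F}_p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

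\title[Crystalline lifts by interpolation]{Crystalline lifts of mod $p$
Hilbert modular Galois representations by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Diamond and Reduzzi on automorphic
crystalline lifts of two-dimensional mod $p$ Galois representations of a
totally real field. The proof uses one Lagrange interpolation polynomial and
one trace map. It gives an explicit bound on the weight, and it controls the
level and character of the lift even for badly dihedral representations.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible mod $p$ representation of $G_\Q$ which comes from a modular form
of level $Np^r$ also comes from one of level $N$, if the weight is allowed to
change. Over a totally real field $F$ one cannot always remove $p$ from the
level. Diamond and Reduzzi \cite[Theorem~1.1]{dr} determined when this can be
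done. In this note we give a simpler proof of their theorem, and obtain a
somewhat stronger statement along the way.

Let $\Sigma$ be the set of real embeddings of $F$. A \emph{weight} is a pair
$(\vec k,w)\in\Z_{\ge2}^\Sigma\times\Z$ with $k_\tau\equiv w\bmod 2$ for all
$\tau$. As in \cite{dr}, $D_{k,w}$ is the discrete series representation of
$\GL_2(\R)$ of weight $k$ and central character $t\mapsto t^{-w}$. We say that
a cuspidal automorphic representation $\pi$ of $\GL_2(\A_F)$ has \emph{type}
$(\vec k,w,\psi)$ if $\pi_\tau\cong D_{k_\tau,w}$ for all $\tau\in\Sigma$ and
its central character is $\psi^{-1}|\ |^{-w}$. The Hecke character $\psi$ then
has finite order and is \emph{totally of parity $w$}, meaning that
$\psi_\tau(-1)=(-1)^w$ for all $\tau$. A representation
$\rho:G_F\to\GL_2(\Fpbar)$ is \emph{automorphic} if it is the reduction of the
$p$-adic representation $\rho_\pi$ attached to such a $\pi$. It is
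\emph{automorphic with prime-to-$p$ conductor dividing $\gn$} if $\pi$ can be
chosen so that the prime-to-$p$ part of its conductor divides $\gn$.

We have $\det\rho_\pi=\psi\epsilon^{w-1}$, where $\epsilon$ is the $p$-adic
cyclotomic character. So if $\pi$ is unramified above $p$, then
$\det\ol\rho_\pi$ agrees with $\ol\epsilon^{\,w-1}$ on the inertia group $I_v$
for every $v|p$. The theorem is a converse to this observation. Writing $e_v$
for the ramification degree of $v$ over $p$ and $\CO_v$ for the ring of
integers of $F_v$, put
\[
\delta=\lcm\{\,(p-1)/\gcd(p-1,e_v) : v|p\,\},\qquad
B_v=\bigl(\#(\CO_v/2p\CO_v)\bigr)^3 .
\]

\begin{theorem}\label{main}
Let $p$ be any prime, let $\rho:G_F\to\GL_2(\Fpbar)$ be irreducible and
automorphic, and let $k$ be an integer such that
$\det\rho|_{I_v}=\ol\epsilon^{\,k-1}|_{I_v}$ for all $v|p$. Let $n$ be an
integer such that $w=k+n\delta>\max_{v|p}B_v$.
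\begin{enumerate}
\item There is a cuspidal automorphic representation $\pi$ of $\GL_2(\A_F)$
with $\ol\rho_\pi\cong\rho$, such that $\pi_v$ is an unramified principal
series for all $v|p$ and $\pi_\tau\cong D_{w,w}$ for all $\tau\in\Sigma$.
\item Let $\gn\subset\CO_F$ be an ideal prime to $p$ such that $\rho$ is
automorphic with prime-to-$p$ conductor dividing $\gn$. Let $\psi$ be any
finite order Hecke character, totally of parity $w$ and of conductor dividing
$\gn$, with $\det\rho=\ol\psi\,\ol\epsilon^{\,w-1}$. Then $\pi$ can be taken to
have conductor dividing $\gn$ and central character $\psi^{-1}|\ |^{-w}$.
\end{enumerate}
\end{theorem}

(Taking $\gn$ prime to $p$ loses nothing, since the conclusion forces $\psi$ to
be unramified above $p$.) In \cite{dr} the lower bound on $n$ is not made
explicit, and (2) is proved under the further hypothesis that $\rho$ is not
\emph{badly dihedral}, that is, not induced from one of a certain finite set of
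CM quadratic extensions of $F$. Such representations can indeed fail to lift
with a prescribed character in a given small weight, as Serre's well-known
examples of weight $2$ and level $13$ show. By Theorem~\ref{main} this never
happens in large weight.

The proof has two ingredients. Let $K=\GL_2(\CO_F\otimes\Z_p)$, and let $K'$ be
its principal congruence subgroup of level $2p$. The first ingredient,
Proposition~\ref{prop:peak}, says that an algebraic representation of $K$ of
large weight has an integral matrix coefficient whose reduction is, up to the
action of the centre, the characteristic function of $K'$. The second is the
standard fact that localized cohomology at level $K'$ is an exact functor of
the coefficients (Lemma~\ref{lem:exact}). We multiply a mod $p$ class of level
$K'$ by the vector defining the matrix coefficient, lift the product to
characteristic zero, and take the trace to level $K$. The shape of the matrix
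coefficient shows that this trace is not zero.

The argument of \cite{dr} instead lifts at level $K$. It first shows, by a
computation in the Grothendieck ring of $\GL_2$ over a finite field (or by the
asymptotic results of Rozensztajn \cite{ro}), that a Serre weight of $\rho$
occurs in the reduction of the relevant algebraic representation. It must then
deal with the torsion in the arithmetic groups of level $K$. This involves a
Hecke action on the cohomology of finite stabilizers, Dickson's classification,
and Farrell cohomology when $[F:\Q]$ is odd; see also \cite[Lemma~4.11]{bdj}.
None of these steps is needed here, because we lift before taking the trace.
From \cite{dr} we keep only the normalizations and the classical description
of Hilbert modular forms by quaternion algebras.

Both ingredients have antecedents. For a finite group, products of linear forms
over a free orbit are a classical means of finding induced representations in
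symmetric powers; see Koll\'ar and Tiep \cite[Theorem~1]{kt}, and Bryant
\cite{br} for earlier results of this kind. Proposition~\ref{prop:peak} is a
$p$-adic version of that construction. It is also related to the density of
$K$-algebraic vectors used by Emerton \cite[\S5.4]{em} to prove the density of
crystalline points (see also \cite{ep} and \cite[Lemma~3.2.10]{pan}), though
there the weights are taken all together and here we prescribe one. Moving
Hecke eigenvalues between weights and levels by maps of coefficient modules is
the method of Ash and Stevens \cite{as}, and Lemma~\ref{lem:exact} is a
Hecke-theoretic form of the argument in \cite[Lemma~2.2]{bdj}. We prove both
ingredients in full.

\section{Matrix coefficient congruences}\label{sec:coeff}

Fix an isomorphism $\ol\Q_p\cong\C$. It identifies $\Sigma$ with
$\coprod_{v|p}\Sigma_v$, where $\Sigma_v$ is the set of $\Q_p$-embeddings
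$F_v\to\ol\Q_p$. Let $E\subset\ol\Q_p$ be a finite extension of $\Q_p$ which
contains the unramified cubic extension of $\tau(F_v)$ for all $v|p$ and
$\tau\in\Sigma_v$. Let $\CO$ be its ring of integers, $\varpi$ a uniformizer,
and $\F=\CO/\varpi$. Put
\[
\CO_p=\prod_{v|p}\CO_v,\qquad K=\GL_2(\CO_p),\qquad K'=1+2pM_2(\CO_p),
\]
and identify $\CO_p^\times$ with the centre of $K$. For a weight $(\vec k,w)$
let
\[
V_{\vec k,w}=\bigotimes_{\tau\in\Sigma}V_\tau,\qquad
V_\tau=\det{}^{(w-k_\tau+2)/2}\otimes\Sym^{k_\tau-2}E^2,
\]
where $K$ acts on $V_\tau$ through $\tau$. We call the weight \emph{large} if
for each $v|p$ there is some $\tau\in\Sigma_v$ with $k_\tau>B_v$.

\begin{proposition}\label{prop:peak}
If $(\vec k,w)$ is large, then there are a vector $\xi\in V_{\vec k,w}$ and a
linear form $\lambda:V_{\vec k,w}\to E$ such that $\lambda(g\xi)\in\CO$ for all
$g\in K$, and
\[
\lambda(g\xi)\equiv
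\begin{cases}
1\bmod\varpi&\text{if }g\in K',\\
0\bmod\varpi&\text{if }g\notin\CO_p^\times K'.
\end{cases}
\]
\end{proposition}

We need one property of Lagrange polynomials.

\begin{lemma}\label{lem:lagrange}
Let $R\subset\CO$ be the ring of integers of a finite extension of $\Q_p$, and
let $\theta\in R$. There is a polynomial $Q\in E[Y]$ of degree $\#(R/2pR)-1$
such that, for $y\in R$, we have $Q(y)\in1+\varpi\CO$ if
$y\equiv\theta\bmod 2p$, and $Q(y)\in\varpi\CO$ otherwise.
\end{lemma}

\begin{proof}
Let $r$ run over a set of representatives for $R/2pR$ containing $\theta$, and
put
\[
Q(Y)=\prod_{r\ne\theta}\frac{Y-r}{\theta-r}.
\]
If $y\equiv\theta\bmod 2p$, then each factor $1+(y-\theta)/(\theta-r)$ of
$Q(y)$ lies in $1+\varpi\CO$. Otherwise let $s\neq\theta$ be the representative
of $y$. The families $(y-r)_{r\ne s}$ and $(\theta-r)_{r\ne\theta}$ both
represent every non-zero class of $R/2pR$ exactly once. The absolute value is
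constant on each such class, so the products of the two families have the same
absolute value. Hence $|Q(y)|=|y-s|/|y-\theta|<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:peak}]
Let $v|p$ and $\tau\in\Sigma_v$, and regard $F_v$ as a subfield of $E$ through
$\tau$. Let $R\subset\CO$ be the ring of integers of its unramified cubic
extension, so that $\#(R/2pR)=B_v$. Choose $\theta\in R$ such that
$1,\theta,\theta^2$ is an $\CO_v$-basis of $R$. For
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2(\CO_v)$
the element $a+c\theta$ is a unit, so we can define
$y_g=(b+d\theta)/(a+c\theta)\in R$. Then
\begin{equation}\label{eq:free}
y_g\equiv\theta\bmod 2p
\iff c\theta^2+(a-d)\theta-b\in2pR
\iff g\text{ is scalar mod }2p.
\end{equation}

Write $t=k_\tau-2$ and $m=(w-t)/2$. Realize $V_\tau$ on the homogeneous
polynomials $P(X,Y)$ of degree $t$, with
$(gP)(X,Y)=(\det g)^mP(aX+cY,bX+dY)$. If $k_\tau>B_v$, let $Q$ be as in
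Lemma~\ref{lem:lagrange}; its degree is $B_v-1\le t$. Otherwise let $Q=1$. Put
$\xi_\tau=X^tQ(Y/X)$ and $\lambda_\tau(P)=P(1,\theta)$. Then
\[
\lambda_\tau(g\xi_\tau)=(\det g)^m(a+c\theta)^t\,Q(y_g)\in\CO .
\]
This is $1$ mod $\varpi$ if $g\equiv1\bmod 2p$. By \eqref{eq:free} it is $0$
mod $\varpi$ if $k_\tau>B_v$ and $g$ is not scalar mod $2p$. An element of $K$
outside $\CO_p^\times K'$ is non-scalar mod $2p$ at some $v$, so
$\xi=\otimes_\tau\xi_\tau$ and $\lambda=\otimes_\tau\lambda_\tau$ have the
required properties.
\end{proof}

\begin{remark}
The denominators of $Q$ matter. On the reduction of the standard lattice in
$V_{\vec k,w}$, the group $K$ acts through $\prod_{v|p}\GL_2(\CO_F/v)$, and the
corresponding congruence subgroup may contain non-central torsion if $p$
ramifies in $F$ or $p=2$. The lattice spanned by the translates of $\xi$ lets
us reach level $2p$, where there is no torsion.
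\end{remark}

\section{Lifting cohomology classes}\label{sec:lifting}

We prove the following statement, in which the weight need not be parallel.
Theorem~\ref{main} is deduced from it in section~\ref{sub:conclusion}.

\begin{theorem}\label{general}
Let $\gn$ be prime to $p$, and let $\rho:G_F\to\GL_2(\Fpbar)$ be irreducible
and automorphic with prime-to-$p$ conductor dividing $\gn$. Let $(\vec k,w)$ be
a large weight, and let $\psi$ be a finite order Hecke character, totally of
parity $w$ and of conductor dividing $\gn$, with
$\det\rho=\ol\psi\,\ol\epsilon^{\,w-1}$. Then $\rho\cong\ol\rho_\pi$ for some
$\pi$ of type $(\vec k,w,\psi)$ and conductor dividing $\gn$.
\end{theorem}

\subsection{Notation}
Our normalizations are those of \cite{ca} and \cite{dr}. Thus uniformizers
$\varpi_x$ correspond to geometric Frobenius elements $\Frob_x$. If $\pi$ has
type $(\vec k,w,\psi)$ and is unramified at a prime $x\nmid p$, and $a_x(\pi)$
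is the eigenvalue of $T_x$ on its spherical vector, then
\begin{equation}\label{eq:galois}
\det\rho_\pi=\psi\epsilon^{w-1},\qquad
a_x(\pi)=\N(x)\tr\rho_\pi(\Frob_x^{-1}).
\end{equation}

Fix $\rho$ and $\gn$ as in Theorem~\ref{general}. We enlarge $E$ so that $\rho$
takes values in $\GL_2(\F)$ and the two Hecke characters $\psi$, $\psi_0$ used
in the proof take values in $\CO$. Let $\T$ be the polynomial ring
$\CO[T_x:x\nmid p\gn]$, and let $\gm$ be the kernel of the $\CO$-algebra map
$\T\to\F$ sending $T_x$ to $\N(x)\tr\rho(\Frob_x^{-1})$.

Put $G=\GL_2(\A_{F,f})$, with centre $Z=\A_{F,f}^\times$. Let
$U^p\subset\prod_{x\nmid p}\GL_2(\CO_{F_x})$ consist of the matrices with
bottom row congruent to $(0,1)$ mod $\gn$. A \emph{level} is a group $U^pK_0$
with $K_0$ open in $K$. The two main ones are
\[
U=U^pK,\qquad U'=U^pK'.
\]
A cuspidal $\pi$ has conductor dividing $\gn$ if and only if $\pi_f^U\ne0$.

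\subsection{Automorphic forms on quaternion algebras}
Let $q\in\{0,1\}$ have the parity of $[F:\Q]$. Let $D$ be a quaternion algebra
over $F$ which is split at all finite places and at exactly $q$ real places.
Identify $(D\otimes_F\A_{F,f})^\times$ with $G$, and let $D_+^\times$ be the
group of elements of $D$ of totally positive reduced norm.

Let $U_0$ be a level, and let $M$ be an $\CO$-module with an action of $U_0Z$
which is trivial on $U^p$ and on $F^\times$. Put
\[
C(U_0,M)=\{\,f:G\to M\ :\ f(gu)=u^{-1}f(g)\text{ for }g\in G,\ u\in U_0Z\,\}.
\]
The group $D_+^\times/F^\times$ acts on this space by left translation. There
is a commuting action of $\T$, given by $(T_xf)(g)=\sum_h f(gh)$, where $h$
runs over representatives of the $\N(x)+1$ cosets $h\GL_2(\CO_{F_x})$ in the
double coset of $\mathrm{diag}(\varpi_x,1)$. So the groups
\[
H^j(U_0,M)=H^j\bigl(D_+^\times/F^\times,\,C(U_0,M)\bigr)
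\]
are $\T$-modules. Since $C(U_0,-)$ is exact, a short exact sequence of
coefficients gives a $\T$-linear long exact sequence. These are the usual
cohomology groups: writing $G$ as a finite disjoint union
$\coprod_iD_+^\times t_iU_0Z$, Shapiro's lemma gives
\begin{equation}\label{eq:shapiro}
H^j(U_0,M)=\bigoplus_iH^j(\Gamma_i,M),\qquad
\Gamma_i=(U_0Z\cap t_i^{-1}D_+^\times t_i)/F^\times .
\end{equation}
The $\Gamma_i$ are finite if $q=0$. If $q=1$ they are lattices in
$\mathrm{PSL}_2(\R)$, cocompact unless $F=\Q$. In particular, if $M$ is
finitely generated over $\CO$, then so are $H^j(U_0,M)$ and its direct summand
$H^j(U_0,M)_\gm$, and $H^j(U_0,M)\otimes E=H^j(U_0,M\otimes E)$.

Now let $(\vec k,w)$ be any weight, and let $\psi$ be a finite order Hecke
character, totally of parity $w$ and trivial on $U_0\cap Z$. Class field theory
attaches to $\psi\epsilon^w$ the character
\[
Z/F^\times\to\CO^\times,\qquad z\mapsto\N(z_p)^w|z|^w\psi(z).
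\]
We write $V_{\vec k,w,\psi}$ for $V_{\vec k,w}$, regarded as a representation
of $U_0Z$ on which $U^p$ acts trivially and $Z$ acts by this character.

The Eichler--Shimura--Matsushima isomorphism and the Jacquet--Langlands
correspondence describe the systems of eigenvalues of $\T$ on
$H^q(U_0,V_{\vec k,w,\psi})\otimes_E\ol\Q_p$ as follows (see \cite[\S16]{jl},
\cite[\S2]{ca}, and \cite{ha} for $F=\Q$; for the normalization compare
\cite[\S\S3.3.1, 3.5]{dr}). The system $(a_x(\pi))_x$ occurs for every $\pi$ of
type $(\vec k,w,\psi)$ with $\pi_f^{U_0}\ne0$. Any other system that occurs
comes from a one-dimensional automorphic representation or, if $F=\Q$, from an
Eisenstein series; it then satisfies \eqref{eq:galois} with a sum of two
characters in place of $\rho_\pi$.

Suppose that $\det\rho=\ol\psi\,\ol\epsilon^{\,w-1}$. As $\rho$ is irreducible,
the Chebotarev and Brauer--Nesbitt theorems now give
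\begin{equation}\label{eq:dictionary}
H^q(U_0,V_{\vec k,w,\psi})_\gm\ne0\iff
\begin{array}{l}
\rho\cong\ol\rho_\pi\text{ for some $\pi$ of type }(\vec k,w,\psi)\\
\text{with }\pi_f^{U_0}\ne0.
\end{array}
\end{equation}

\subsection{Construction of the lift}
Let $\chi:Z/F^\times\to\F^\times$ be the character attached to
$\ol\epsilon\det\rho$. By a \emph{$\chi$-module} we mean a finitely generated
$\CO$-module with a continuous action of $U'Z$, trivial on $U^p$, on which $Z$
acts through a character $Z/F^\times\to\CO^\times$ lifting $\chi$. The
character $\chi$ is trivial on $U'\cap Z$, because its prime-to-$p$ conductor
divides $\gn$ and $K'$ is a pro-$p$ group. So there is a $\chi$-module
$\F(\chi)$, of dimension one over $\F$, on which $U'$ acts trivially. It is the
only simple $\chi$-module, since $K'$ has a non-zero fixed vector in any simple
one.

The following lemma is proved in section~\ref{sub:exact}.

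\begin{lemma}\label{lem:exact}
The functor $S(M)=H^q(U',M)_\gm$ is exact on $\chi$-modules.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{general}]
We first show that $S(\F(\chi))\ne0$. By hypothesis
$\rho\cong\ol\rho_{\pi_0}$, where $\pi_0$ has some type
$(\vec k_0,w_0,\psi_0)$ and has a non-zero vector fixed by some level
$U_0\subset U'$. Let $L_0$ be a $U_0Z$-stable lattice in
$V_{\vec k_0,w_0,\psi_0}$, and put $M=\Ind_{U_0Z}^{U'Z}L_0$. This is a
$\chi$-module, since $\psi_0\epsilon^{w_0}$ lifts $\ol\epsilon\det\rho$.
Transitivity of induction gives $C(U',M)\cong C(U_0,L_0)$, so $S(M)\ne0$ by
\eqref{eq:dictionary}. By Lemma~\ref{lem:exact} and Nakayama's lemma,
$S(M/\varpi M)=S(M)/\varpi S(M)\ne0$. Every Jordan--H\"older factor of
$M/\varpi M$ is $\F(\chi)$, so $S(\F(\chi))\ne0$.

Next let $V=V_{\vec k,w,\psi}$, a representation of $UZ$, and take $\xi$ and
$\lambda$ from Proposition~\ref{prop:peak}. Define $\phi:K\to\F$ by
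$\phi(g)=\lambda(g\xi)\bmod\varpi$. This function takes the value $\chi(z)$ on
$zK'$ for $z\in\CO_p^\times$, and vanishes outside $\CO_p^\times K'$. In
particular it is invariant under $K'$ on both sides. Put
\[
L=\sum_{g\in K}\CO\,g\xi,\qquad
W=L/\{\,\eta\in L:\lambda(g\eta)\in\varpi\CO\text{ for all }g\in K\,\}.
\]
The module $L$ is contained in a $K$-stable lattice $L'$ of $V$, for instance a
multiple of the standard one. Thus $L$, $L'$ and $W$ are $\chi$-modules on
which the whole of $UZ$ acts. The right invariance of $\phi$ shows that $K'$
fixes the image of $\xi$ in $W$. The left invariance shows that the reduction
of $\lambda$ is a $K'$-invariant form on $W$. We therefore have maps of
$\chi$-modules
\[
\F(\chi)\xrightarrow{\ \iota\ }W\xrightarrow{\ \ol\lambda\ }\F(\chi),
\qquad\iota(1)=\xi .
\]

For $M=L$, $L'$, $W$ or $V$, define the trace operator on $C(U',M)$ by
\[
(\Tr f)(g)=\sum_{u}u\,f(gu),
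\]
where $u\in K$ runs over representatives, including $1$, of the finite group
$K/\CO_p^\times K'=UZ/U'Z$. Each term depends only on the coset of $u$, and
$\Tr$ takes values in the subspace $C(U,M)$. It commutes with $D_+^\times$,
with $\T$, and with $UZ$-equivariant maps of coefficients, so it induces an
operator on $H^q(U',M)_\gm$ compatible with such maps. For
$f\in C(U',\F(\chi))$ we have
\[
(\ol\lambda\circ\Tr\circ\,\iota)(f)(g)=\sum_u\phi(u)f(gu)=f(g),
\]
because only $u=1$ contributes. Hence $\ol\lambda\circ\Tr\circ\,\iota$ is the
identity of the non-zero module $S(\F(\chi))$, and so $\Tr\ne0$ on $S(W)$.

By Lemma~\ref{lem:exact} the map $S(L)\to S(W)$ is surjective, so $\Tr\ne0$ on
$S(L)$. By the same lemma $S(L)$ injects into $S(L')$, and multiplication by
$\varpi$ is injective on $S(L')$. So $\Tr\ne0$ on
$S(L')\otimes E=H^q(U',V)_\gm$. This operator factors through $H^q(U,V)_\gm$,
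which is therefore non-zero. Now \eqref{eq:dictionary} provides the required
$\pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sub:conclusion}
The weight $((w,\dots,w),w)$ is large, and an unramified local component of a
cuspidal representation is a principal series. So (2) is a special case of
Theorem~\ref{general}. For (1) it is then enough to find a finite order Hecke
character $\psi$ which is unramified above $p$, is totally of parity $w$, and
lifts $\ol\epsilon^{\,1-w}\det\rho$: we can then apply Theorem~\ref{general}
with a sufficiently divisible $\gn$ prime to $p$.

On $I_v$ the character $\ol\epsilon$ corresponds to the $e_v$-th power of the
norm $(\CO_F/v)^\times\to\F_p^\times$, so $\ol\epsilon^{\,\delta}$ is trivial
on $I_v$. Hence $\ol\epsilon^{\,1-w}\det\rho$ is unramified above $p$, and so
is its Teichm\"uller lift $\psi$. If $p$ is odd, then $\psi$ is totally of
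parity $w$, because $\det\rho$ is totally odd by \eqref{eq:galois}. If $p=2$,
then $\psi$ has odd order and is totally even, which suffices when $w$ is even.
If $p=2$ and $w$ is odd, we multiply $\psi$ by the quadratic character of
$F(\sqrt{-3})/F$, which is totally odd, is unramified above $2$, and has
trivial reduction. \qed

\subsection{Proof of Lemma~\ref{lem:exact}}\label{sub:exact}
It suffices to show that $H^j(U',M)_\gm=0$ for every $\chi$-module $M$ and
every $j\ne q$. We may assume $M=\F(\chi)$. Indeed, modules of finite length
then follow by d\'evissage. Free $\CO$-modules follow from Nakayama's lemma and
the injection $H^j(U',M)/\varpi\hookrightarrow H^j(U',M/\varpi M)$. A general
$M$ is an extension of a free module by its torsion submodule.

We claim that the groups $\Gamma_i$ of \eqref{eq:shapiro} are torsion-free at
level $U'$. Suppose that $\gamma\in D_+^\times\cap t_iU'Zt_i^{-1}$ has a
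positive power in $F^\times$. Then $\gamma$ is semisimple, and the ratio
$\zeta$ of its eigenvalues is a root of unity. At a place $v|p$, the element
$\gamma$ is conjugate to a scalar multiple of an element of $1+2pM_2(\CO_v)$,
so $|\zeta-1|\le|2p|<|p|^{1/(p-1)}$. This forces $\zeta=1$, so
$\gamma\in F^\times$, as claimed.

If $q=0$, then the $\Gamma_i$ are trivial and we are done. Suppose that $q=1$.
Then $H^j(U',\F(\chi))$ is the cohomology of a local system on the Riemann
surface $\coprod_i\Gamma_i\backslash\mathfrak h$, where $\mathfrak h$ is the
upper half-plane. So only $j=0$ and $j=2$ need attention.

An element of $H^0(U',\F(\chi))$ is a function on $D_+^\times\backslash G/U'$.
By strong approximation, the determinant identifies this set with the finite
group $Z/F_+^\times\det U'$, where $F_+^\times$ is the group of totally
positive elements. Let $F'/F$ be the corresponding abelian extension. If
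$x\nmid p\gn$ splits completely in $F'$, then the double cosets of
$\mathrm{diag}(\varpi_x,1)$ and of its inverse both act on such functions as
multiplication by $\N(x)+1$. Thus $T_x-\N(x)-1$ kills $H^0(U',\F(\chi))$.

It also kills $H^2(U',\F(\chi))$. If $F=\Q$, this group is zero, as the surface
has no compact component. Otherwise it is Poincar\'e dual to
$H^0(U',\F(\chi^{-1}))$, and the adjoint of $T_x$ is the operator of the
inverse double coset, which acts as $\N(x)+1$.

It remains to find such an $x$ with $T_x-\N(x)-1\notin\gm$. Suppose there is
none. Let $F''\supset F'$ be a finite abelian extension of $F$ over which
$\ol\epsilon$ and $\det\rho$ become trivial. For every $x\nmid p\gn$ split
completely in $F''$, the matrix $\rho(\Frob_x^{-1})$ has trace $2$ and
determinant $1$. By Chebotarev's theorem $\rho(G_{F''})$ consists of unipotent
elements, so it is a normal $p$-subgroup of $\rho(G_F)$. Its fixed space is
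non-zero and $G_F$-stable, hence is the whole space. Then $\rho$ has abelian
image, contrary to its irreducibility. \qed

\end{document}
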